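\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\br}{{\boldsymbol{r}}}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\JR}{J_{\rm R}}
\newcommand{\JL}{J_{\rm L}}
\newcommand{\yR}{y_{\rm R}}
\newcommand{\yL}{y_{\rm L}}

\begin{document}

\title{Pinned bound states and spectral stability in non-Hermitian nanophotonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum emitters coupled to finite-range non-Hermitian lattices in any dimension. Gong \emph{et al.} [arXiv:2205.05490] showed that a maximal spectral winding number pins bound states to the emitter detunings in a single-band chain. They also conjectured that one emitter with finite coupling cannot redistribute the density of states of a periodic lattice. We find the necessary and sufficient condition for pinning of all emitter arrays in a single-band lattice of any dimension. We disprove the conjecture with a lossless emitter that turns the density of states of a Hatano-Nelson ring into that of the open chain, and we characterize all one-dimensional counterexamples. We then prove the conjecture, for all couplings and detunings, for a pointlike emitter in any single-band lattice, and for an arbitrary emitter in any multiband lattice whose line-like spectrum encloses no region. The latter class contains every lattice whose bands cover areas. For any lattice and any number of emitters, stability can fail only for a set of detuning shifts of Hausdorff dimension zero.
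\end{abstract}
\maketitle

\section{Introduction}
An emitter in a structured photonic bath can bind a photon, and the resulting bound states mediate tunable interactions between emitters~\cite{Chang}. With engineered loss, a single excitation evolves under a non-Hermitian (NH) Hamiltonian~\cite{Longhi,Roccati}. The bath spectrum may then form loops or cover areas in the complex plane, and it may react strongly to local changes of the lattice~\cite{Ashida,Bergholtz,Zhang}.

Gong, Bello, Malz and Kunst developed a general framework for such systems~\cite{GBMK,Letter}. They proved that, in a one-dimensional (1D) single-band bath, the emitter self-energy vanishes wherever the spectral winding number is maximal. This gives ``hidden'' bound states whose energies equal the detunings, regardless of the other emitters. In Sec.~VI\,A of Ref.~\cite{GBMK} they also argued that one emitter has finitely many bound states outside the bare spectrum, and conjectured that at finite coupling it cannot significantly redistribute the density of states (DOS).

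Later studies treated giant emitters~\cite{Du}, hopping impurities~\cite{Spring}, and impurity bound states in one~\cite{Fang} and higher~\cite{Yang} dimensions. The vanishing at maximal winding reappears in Ref.~\cite{Fang}. Two works come closest to the conjecture. Koekenbier and Schulz-Baldes~\cite{KS}, extending Widom~\cite{Widom}, found the limit spectra of locally perturbed 1D block Toeplitz matrices. They assume invertible hopping blocks and nondegeneracy conditions that hold for almost all coefficients. Pavliuk \emph{et al.}~\cite{Pavliuk} showed in any dimension that the Green's functions of different thermodynamic limits can differ only on the bare spectrum or in topologically nontrivial point gaps. Neither result decides the question for every emitter, and in higher dimensions the difficulty lies in the regions that Ref.~\cite{Pavliuk} leaves unconstrained.

Here we address both pinning and stability in arbitrary dimension. Section~\ref{Sec:GF} fixes the setting. In Sec.~\ref{Sec:I} we replace maximal winding by a geometric condition that is both necessary and sufficient. In Sec.~\ref{Sec:II} we show that the conjecture and the finiteness claim can both fail, and that in 1D they fail together. Section~\ref{Sec:III} contains the stability theorems, of which Theorem~\ref{thm:main} is our main result. Sections~\ref{Sec:Dis} and \ref{Sec:CO} discuss their scope and what remains open. The longer proofs are in the appendices.

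\section{General framework}
\label{Sec:GF}

\subsection{Hamiltonian and bound states}
We take a periodic lattice $(\mathbb{Z}/L\mathbb{Z})^d$ with $V=L^d$ cells and $b$ modes per cell, coupled to $N$ emitters with complex detunings $\Delta={\rm diag}(\Delta_1,\dots,\Delta_N)$. The $b\times b$ Bloch Hamiltonian and the $b\times N$ coupling matrix are finite sums, with coefficients independent of $L$:
\begin{equation}
h_\bk=h(\beta)=\sum_\ba J_\ba\beta^\ba,\qquad g_\bk=\sum_\br g_\br e^{-i\bk\cdot\br},
\end{equation}
where $\beta_j=e^{ik_j}$. An emitter is \emph{pointlike} if it couples to one cell, as in Ref.~\cite{GBMK}. The single-excitation Hamiltonian $H_L$ has diagonal blocks $\Delta$ and $h_\bk$, and off-diagonal blocks $g_\bk/\sqrt V$ and $g_\bk^\dag/\sqrt V$. Its norm is bounded uniformly in $L$. Taking a Schur complement gives
\begin{equation}
\det(z-H_L)=D_L(z)\prod_\bk\det(z-h_\bk),
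\label{Schur}
\end{equation}
where
\begin{equation}
\begin{split}
D_L(z)&=\det[z-\Delta-\Sigma_L(z)],\\
\Sigma_L(z)&=\frac1V\sum_\bk g_\bk^\dag(z-h_\bk)^{-1}g_\bk .
\end{split}
\end{equation}

The \emph{bare spectrum} consists of the eigenvalues of $h_\bk$ for all real $\bk$. A \emph{gap} is a connected component of its complement. There are finitely many gaps because the bare spectrum is semialgebraic. We use standard facts about such sets~\cite{BCR} throughout. In a gap, the self-energy of the infinite lattice is $\Sigma(z)=\sum_{\br,\br'}g_\br^\dag G(z,\br-\br')g_{\br'}$, with
\begin{equation}
G(z,\br)=\int\frac{d^d\bk}{(2\pi)^d}\frac{e^{i\bk\cdot\br}}{z-h_\bk}.
\end{equation}
By a bound state we mean an eigenstate of the infinite system with energy in a gap. These states are exponentially localized, and their energies are the zeros of $D(z)=\det[z-\Delta-\Sigma(z)]$~\cite{GBMK}.

\begin{proposition}
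\label{prop}
In each gap, either $D$ has finitely many zeros or $D$ vanishes identically.
\end{proposition}
\begin{proof}
Parameter integrals of semialgebraic functions are definable in the o-minimal structure $\mathbb{R}_{\rm an,exp}$~\cite{CM,DMM}. Hence the zero set of $D$ has finitely many connected components. Since $D$ is holomorphic, this set is either discrete or the whole gap.
\end{proof}

The behavior $D\sim z^N$ at infinity, which underlies the finiteness argument of Ref.~\cite{GBMK}, excludes $D\equiv0$ only in the unbounded gap.

\subsection{Density of states}
Let $\rho_L$ and $\rho_L^0$ be the eigenvalue counting measures of $H_L$ and of the bare lattice, divided by $V$. The measures $\rho_L^0$ converge weakly to the Bloch DOS $\rho^0$. We call the DOS \emph{stable} if also $\rho_L\to\rho^0$ weakly. The conjecture of Ref.~\cite{GBMK} asserts in particular that this holds for $N=1$.

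As is customary for non-normal matrices~\cite{BC}, we use the potential $U[\mu](z)=\int\ln|z-\epsilon|\,d\mu(\epsilon)$, which obeys $\nabla^2U[\mu]=2\pi\mu$. Weak convergence of measures supported in a fixed disc implies $L^1_{\rm loc}$ convergence of their potentials and of their Cauchy transforms. By Eq.~(\ref{Schur}),
\begin{equation}
v_L\equiv-\frac1V\ln|D_L|=U[\rho_L^0]-U[\rho_L].
\end{equation}
Every sequence of sizes has a subsequence along which $\rho_L\to\rho$ and $v_L\to v=U[\rho^0]-U[\rho]$. Thus \emph{the DOS is stable if and only if every such limit $v$ vanishes almost everywhere (a.e.)}.

We need two estimates. Below, $C$ and $c$ denote positive constants independent of $L$, and $\ln^\pm x=\max(0,\pm\ln x)$. On a fixed disc $B$ we have $|D_L|\le C\,{\rm dist}^{-bN}$, where ${\rm dist}$ is the distance to the $bV$ bare eigenvalues. The set where ${\rm dist}<e^{-t}$ has area at most $\pi bVe^{-2t}$. Integrating $\min(|B|,\pi bVe^{-2t})$ over $t\ge0$ gives
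\begin{equation}
\int_B\ln^+|D_L|\,d^2z\le C\ln V,
\label{upper}
\end{equation}
so $v\ge0$ a.e. Next, on compact subsets of a gap, $G(z,\br)$ decays exponentially in $\br$. Its finite-size version is $\sum_{\boldsymbol m}G(z,\br+L\boldsymbol m)$, so that
\begin{equation}
D_L(z)=D(z)+O(e^{-cL}).
\label{conv}
\end{equation}
Therefore $v=0$ a.e.\ in every gap where $D\not\equiv0$, including the unbounded one.

\section{Case study I --- hidden bound states in any dimension}
\label{Sec:I}

\subsection{General analysis}
Let $b=1$. Each gap carries a winding vector $\bnu\in\mathbb{Z}^d$,
\begin{equation}
\nu_j=\int_{-\pi}^\pi\frac{dk_j}{2\pi i}\,\partial_{k_j}\ln(z-h_\bk).
\end{equation}
It lies in the \emph{hopping polytope}
\begin{equation}
\mathcal P=\conv\big(\{\boldsymbol0\}\cup\{\ba:J_\ba\ne0\}\big).
\end{equation}
Faces of $\mathcal P$ may have any dimension, so vertices count as faces.

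\begin{theorem}
\label{thm:pin}
For a gap $\mathcal G$ of a single-band lattice, the following are equivalent.

(a) The vector $\bnu$ lies on a face of $\mathcal P$ that does not contain the origin.

(b) There is $\bn\in\mathbb{Z}^d$ such that $G(z,\br)=0$ whenever $z\in\mathcal G$ and $\bn\cdot\br\ge0$.

(c) For pointlike emitters with arbitrary positions, couplings and detunings, $D(z)=\prod_n(z-\Delta_n)$ on $\mathcal G$.

(d) For some $\Delta_0\in\mathcal G$, every nonempty finite array of identical pointlike emitters, with detuning $\Delta_0$ and nonzero coupling, has a bound state of energy $\Delta_0$.

For $d=1$ they are also equivalent to

(e) $G(z,0)=0$ for all $z\in\mathcal G$.
\end{theorem}

The proof is in Appendix~\ref{App:pin}. In 1D, $\mathcal P=[-p,q]$, and (a) says that the winding number is nonzero and maximal. The result of Ref.~\cite{GBMK} is the implication from (a) to (b) and (c) in this case. That work gave one example in which pinning fails at a nonmaximal winding. By (e), it fails in every nonmaximal gap of every chain, apart from isolated detunings, however the hoppings are tuned.

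\subsection{Examples}
Couple unidirectional chains by a Hermitian hopping $J'$ with $0<2|J'|<\kappa$:
\begin{equation}
h_\bk=\kappa e^{-ik_x}+2J'\cos k_y-i\kappa .
\label{2D}
\end{equation}
The spectrum covers an area that surrounds a gap containing $-i\kappa$. In this gap $\bnu=(-1,0)$, which is a vertex of the triangle $\mathcal P$. Every detuning in the gap therefore gives a pinned bound state.

No single winding number needs to be maximal. Take hopping vectors $(-3,0)$, $(0,-3)$ and $(-2,-2)$, with the last amplitude exceeding the other two combined in modulus. The gap around the on-site energy has $\bnu=(-2,-2)$, which is again a vertex of $\mathcal P$.

\section{Case study II --- spectral instability in one dimension}
\label{Sec:II}

\subsection{General analysis}
\begin{theorem}
\label{thm:1D}
Let $d=1$, with any $b$ and $N$. The DOS is stable if and only if there are finitely many bound-state energies. Otherwise bound states fill an entire gap, and no subsequence of $\rho_L$ converges to $\rho^0$.
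\end{theorem}
\begin{proof}
The bare spectrum has zero area. If $D\not\equiv0$ in every gap, then $v=0$ a.e. If $D\equiv0$ in some gap, Eq.~(\ref{conv}) and $V=L$ give $v\ge c>0$ on a disc, for every limit $v$. By Proposition~\ref{prop}, these are the two stated alternatives.
\end{proof}

Under a common shift $\Delta\to\Delta+s$, the function $D$ is a polynomial of degree $N$ in $s$. Each bounded gap thus contributes at most $N$ unstable values of $s$.

Instability can be arranged in \emph{every} chain with a gap as in Theorem~\ref{thm:pin}, and for \emph{every} detuning. Suppose that $\nu=-p$. Then $(z-h)^{-1}=-\beta^p/(\beta^ph-z\beta^p)$ is holomorphic for $|\beta|\le1$. Its Taylor series gives $G(z,x)=0$ for $x\ge0$, and
\begin{equation}
G(z,-p)=-\frac1{J_{-p}},\quad G(z,-2p)=-\frac z{J_{-p}^2}+{\rm const}.
\end{equation}
An emitter coupled to the sites $0$, $p$ and $2p$ has
\begin{equation}
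\Sigma=(g_0^*g_p+g_p^*g_{2p})G(z,-p)+g_0^*g_{2p}G(z,-2p).
\label{three}
\end{equation}
Choose $g_0^*g_{2p}=-J_{-p}^2$ with $|g_0|\ne|g_{2p}|$. The real-linear map $g_p\mapsto g_0^*g_p+g_p^*g_{2p}$ is then onto $\mathbb{C}$. Hence some $g_p$ gives $\Sigma(z)=z-\Delta$ throughout the gap. The case $\nu=q$ follows by reflection.

\subsection{Example}
Consider the lossy Hatano-Nelson ring~\cite{HN,GBMK},
\begin{equation}
h_k=\JR e^{-ik}+\JL e^{ik}-i\kappa,\qquad J_{\rm R,L}=J\pm\frac\kappa2,
\end{equation}
with $J,\kappa>0$. Attach one lossless emitter with
\begin{equation}
\Delta=0,\qquad(g_0,g_1,g_2)=(\JR,\;i\kappa/2,\;-\JR).
\label{emitter}
\end{equation}
If three sites are grouped into one cell, this emitter is pointlike. It therefore belongs to the framework of Ref.~\cite{GBMK}.

Put $w=z+i\kappa$. Let $\lambda,\lambda'$ be the roots of $\lambda^2-w\lambda+\JR\JL=0$, ordered so that $|\lambda|>|\lambda'|$, which is possible off a segment. Set $y_{\rm R,L}=J_{\rm R,L}/\lambda$. Inside the spectral loop $|\yR|>1>|\yL|$. There $G(z,x)=0$ for $x\ge0$, while
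\begin{equation}
G(z,x)=\frac{\yL^{-x}-\yR^{x}}{\lambda-\lambda'}\qquad(x<0).
\label{GHN}
\end{equation}
In particular $G(z,-1)=-1/\JR$ and $G(z,-2)=-w/\JR^2$. Equation~(\ref{three}) gives $\Sigma=-i\kappa+w=z$, so every energy inside the loop is a bound-state energy.

For $L\ge3$, summing Eq.~(\ref{GHN}) over periodic images yields
\begin{equation}
D_L=-\sum_{x,x'}\frac{g_x^*g_{x'}}{\lambda-\lambda'}\left[\frac{\yR^{x-x'}}{1-\yR^L}+\frac{\yL^{L-x+x'}}{1-\yL^L}\right].
\label{DHN}
\end{equation}
Since $|\yR\yL|=|\lambda'/\lambda|<1$, the first term dominates for almost every $z$ inside the loop. Thus $v=\ln|\JR/\lambda|$ inside and $v=0$ outside. By Jensen's formula, $U[\rho^0]$ equals $\ln\JR$ inside and $\ln|\lambda|$ outside. It follows that $U[\rho]=\ln|\lambda|$ a.e., which is the potential of the distribution of
\begin{equation}
z=-i\kappa+2\sqrt{\JR\JL}\cos k
\end{equation}
for uniform $k$. This is the DOS of the \emph{open} chain.

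For $J=\kappa/2$, Eqs.~(\ref{Schur}) and (\ref{DHN}) give the exact identity
\begin{multline}
\det(z-H_L)\\
=w^{L-3}\Big(w^4-i\kappa w^3-\frac94\kappa^2w^2+i\kappa^3w+\kappa^4\Big).
\end{multline}
The bare eigenvalues lie on the circle $|w|=\kappa$. With the emitter, all but four eigenvalues sit at its center. The path through the emitter cancels the direct path to the right at every energy, which cuts the ring at finite coupling.

\section{Case study III --- spectral stability in any dimension}
\label{Sec:III}

\subsection{One emitter in a multiband lattice}
Define the \emph{line spectrum} $\Gamma$ as the closure of the set of energies $z$ for which
\begin{equation}
\dim\{\bk:\det(z-h_\bk)=0\}\ge d-1 .
\label{Gamma}
\end{equation}
The pairs $(z,\bk)$ with $\det(z-h_\bk)=0$ form a semialgebraic set of dimension $d$. Hence $\Gamma$ is a finite union of arcs and points. It is the entire bare spectrum in 1D. It is a finite set unless some band maps an open set of wave vectors onto a curve. In particular it is finite when the bands cover areas, which is the typical NH situation for $d\ge2$~\cite{Zhang}.

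\begin{theorem}
\label{thm:main}
Let $N=1$, with any $d$ and $b$. If $\mathbb{C}\setminus\Gamma$ is connected, the DOS is stable for every coupling $g_\bk$ and every detuning. More generally, it is stable if each bounded component of $\mathbb{C}\setminus\Gamma$ contains a gap in which $D\not\equiv0$.
\end{theorem}

No genericity is assumed. Exceptional points, flat bands, and Jordan blocks at every $\bk$ are all allowed.

The proof is in Appendix~\ref{App:main}, and its idea is as follows. Instability requires $D_L$ to be exponentially small in $V$ on some region. A pole of $D_L$ with an appreciable residue prevents this, but residues of degenerate NH modes can cancel. The allowed values of $\beta_j$ generate a number field of degree at most $L$, and $L\ll V$ for $d\ge2$. After an exponentially small change of parameters, this forces the cancellation at a typical pole to be either exact or subexponential. The surviving poles impose $v=0$, and the minimum principle extends this to whole components of $\mathbb{C}\setminus\Gamma$.

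Theorem~\ref{thm:main} also shows that the equivalence in Theorem~\ref{thm:1D} is special to 1D. Attach the emitter (\ref{emitter}), with $\JR=\kappa$, along $x$ to the lattice (\ref{2D}). Expanding in $e^{ik_x}$ and averaging over $k_y$ gives the same values of $G$ at $x=-1,-2$ as for the chain. Bound states therefore fill the central gap. However, $h_\bk=z$ has finitely many solutions for each $z$, so $\Gamma$ is empty and the DOS is stable.

\subsection{One pointlike emitter in a single-band lattice}
Reference~\cite{GBMK} used this case to explain why the conjecture is difficult. Here no condition on $\Gamma$ is needed.

\begin{theorem}
\label{thm:single}
For one pointlike emitter in a single-band lattice of any dimension, the number of bound states is finite and the DOS is stable, for every coupling and detuning.
\end{theorem}

The main step, given in Appendix~\ref{App:single}, is that $G(z,\boldsymbol0)$ cannot be a nonzero polynomial in a gap. The example (\ref{emitter}) shows that the theorem fails for three bands.

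\subsection{Several emitters}
\begin{theorem}
\label{thm:many}
Let $d$, $b$ and $N$ be arbitrary, and replace $\Delta$ by $\Delta+s$. For all $s\in\mathbb{C}$ outside a set of Hausdorff dimension zero, and every smooth compactly supported $\varphi$,
\begin{equation}
\int\varphi\,d\rho_L-\int\varphi\,d\rho_L^0=O\Big(\frac{\ln V}V\Big).
\label{rate}
\end{equation}
In particular, the DOS is stable for almost every real $s$.
\end{theorem}
\begin{proof}
Fix a disc $B$ and put $X_L(s)=|B|^{-1}\int_B\ln^-|D_L|\,d^2z$. Let $m$ be a probability measure with $\sup_u\int|s-u|^{-\eta}dm(s)\le C$ for some $\eta>0$. For almost every $z$ we can write $|D_L|=\prod_{j=1}^N|s-s_j(z)|$. The inequalities of Jensen and H\"older give
\begin{equation}
\int e^{\eta X_L/N}dm\le\int_B\frac{d^2z}{|B|}\int\big(1+|D_L|^{-\eta/N}\big)dm\le1+C .
\end{equation}
Hence $m\{X_L>(2N/\eta)\ln L\}\le(1+C)/L^2$. By the Borel-Cantelli lemma, the Borel set on which $X_L/\ln L$ is unbounded is null for every such $m$. By Frostman's lemma~\cite{Mattila}, a Borel set of positive dimension carries such a measure, so this set has dimension zero. Remove these sets for all discs of integer radius centered at $0$. The left side of Eq.~(\ref{rate}) equals $(2\pi V)^{-1}\int\nabla^2\varphi\,\ln|D_L|\,d^2z$, and Eq.~(\ref{upper}) completes the proof.
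\end{proof}

\section{Discussions}
\label{Sec:Dis}

\subsection{Fine tuning}
The instability of Sec.~\ref{Sec:II} needs neither gain nor a large coupling, but it does need tuning. A detuning error $s$ adds $-s$ to Eq.~(\ref{DHN}), whose other terms decay exponentially in $L$. A small error is negligible only up to sizes of order $\ln(\JR/|s|)$. For any $s\ne0$, Theorem~\ref{thm:1D} restores the Bloch DOS as $L\to\infty$.

\subsection{Shape of the sample}
We have assumed equal side lengths. On an $L\times(L+1)$ torus, hopping along the diagonal produces a single ring of $L(L+1)$ sites, and the example (\ref{emitter}) becomes a two-dimensional counterexample. On an $L\times L$ torus the same emitter touches only one of $L$ rings, and the DOS is stable. When $\Gamma$ contains a loop, stability can therefore depend on the arithmetic of the side lengths.

\section{Conclusion and outlook}
\label{Sec:CO}
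Hidden bound states of single-band lattices are governed in every dimension by the position of the winding vector in the hopping polytope. The spectral stability conjecture of Ref.~\cite{GBMK} is false in general. For one emitter it can fail only if the line spectrum encloses a region and every gap in that region is filled with bound states. In 1D this condition is also sufficient. The conjecture is true for a pointlike emitter in any single-band lattice.

Three questions remain open. We do not know whether an instability can occur on the $L^d$ torus for $d\ge2$ when $\Gamma$ contains loops. We have not extended Theorem~\ref{thm:main} to several emitters, for which Theorem~\ref{thm:many} leaves a small exceptional set. Finally, we have proved the single-emitter converse (e) in Theorem~\ref{thm:pin} only for $d=1$.

\appendix

\section{Proof of the pinning criterion}
\label{App:pin}
The relation between winding vectors and faces of Newton polytopes comes from the theory of amoebas~\cite{FPT}, which was applied to NH lattices in Ref.~\cite{Wang}. We derive what we need directly.

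\emph{(a)$\Rightarrow$(b).} Choose $\bn\in\mathbb{Z}^d$ with $m\equiv\bn\cdot\bnu=\min_{\mathcal P}\bn\cdot\ba<0$. Fix $z\in\mathcal G$ and a real $\bk$, and write $\beta t^\bn=(\beta_jt^{n_j})_j$. The function $t^{-m}[z-h(\beta t^\bn)]$ is a polynomial in $t$. Its winding number on $|t|=1$ is $\bn\cdot\bnu-m=0$, so it has no zero in $|t|\le1$. Therefore
\begin{equation}
\frac1{z-h(\beta t^\bn)}=\sum_\br G(z,\br)\beta^{-\br}t^{-\bn\cdot\br}
\end{equation}
is holomorphic in the unit disc and vanishes at $t=0$. As $\bk$ is arbitrary, (b) follows.

\emph{(b)$\Rightarrow$(c)$\Rightarrow$(d).} Ordering the emitter positions by $\bn\cdot\br$ makes $\Sigma$ strictly triangular. This gives (c), which contains (d).

\emph{(d)$\Rightarrow$(a).} By (d), every principal minor of $[G(\Delta_0,\br-\br')]$ vanishes. Draw an arrow from $\br'$ to $\br$ when this entry is nonzero. If the graph had a directed cycle, a shortest one would have no chords. The minor on its vertices would then be, up to a sign, a product of nonzero entries. So there is no cycle.

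Put $f=\Delta_0-h$, and let $S$ be the set of exponents in the Fourier series of $1/f$. We have shown that no nonempty finite sum of elements of $S$ vanishes. Hence $\boldsymbol0\notin\conv S$, since a vanishing convex combination could be chosen rational. It remains to prove the following.

\begin{lemma}
Let $f$ be a Laurent polynomial with exponent set $\mathcal A$, with no zero on the unit torus, and with winding vector $\bnu$. If the exponent set $S$ of $1/f$ satisfies $\boldsymbol0\notin\conv S$, then $\bnu$ lies on a face of $\conv(\mathcal A\cup\{\boldsymbol0\})$ that misses $\boldsymbol0$.
\end{lemma}
\begin{proof}
The argument principle gives $\bn\cdot\bnu\ge\min_{\mathcal A}\bn\cdot\ba$ for all integer $\bn$, so $\bnu\in\conv\mathcal A$. We use induction on the dimension of the linear span $E$ of $\mathcal A$, which contains $S$. Dimension zero is excluded by the hypothesis.

Choose a nonzero real $\bn\in E$ with $\bn\cdot\ba\ge0$ on $S$, and put $m=\min_{\mathcal A}\bn\cdot\ba$. The identity $f\cdot(1/f)=1$ forces $m\le0$. The series of $1/f$ converges absolutely at $\beta e^{-\tau\bn}$ for all $\tau\ge0$. So $f$ has no zero on these tori, and its winding vector on each is $\bnu$. The average of $\ln|f(\beta e^{-\tau\bn})|$ over $\bk$ is therefore ${\rm const}-\tau\,\bn\cdot\bnu$. By Mahler's inequalities~\cite{Mahler}, this average differs by $O(1)$ from the logarithm of the largest coefficient modulus, which is $-\tau m+O(1)$. Thus $\bn\cdot\bnu=m$.

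If $m<0$ we are done. If $m=0$, let $\tau\to\infty$. Both $f$ and $1/f$ converge uniformly to their parts with $\bn\cdot\ba=0$. The limit $f_0$ of $f$ satisfies the hypotheses with the same $\bnu$ and a smaller span. Its polytope is a face of $\conv(\mathcal A\cup\{\boldsymbol0\})$, so the induction hypothesis applies.
\end{proof}

\emph{(e)$\Leftrightarrow$(a) for $d=1$.} Clearly (b) implies (e). For the converse we use monodromy, a standard tool for moment problems~\cite{PM}. Under (e), $h$ is not constant, and after a reflection we may assume $q\ge1$. Let $O$ be the set of roots of $\beta^p[z-h(\beta)]$ outside the unit circle. Jensen's formula gives
\begin{equation}
U[\rho^0](z)=\ln\Big|J_q\prod_{\beta\in O}\beta\Big| .
\end{equation}
Since $G(z,0)=2\partial_zU[\rho^0]$, the holomorphic product over $O$ is constant on $\mathcal G$.

Start at a point of $\mathcal G$ where the roots are simple and nonzero. Continue them along any closed path in $\mathbb{C}$ that avoids the finitely many exceptional values. The set $O$ returns as a set of the same size with the same product. Among root sets of this size, $O$ alone maximizes the modulus of the product, so it returns to itself. The monodromy is transitive because the curve $z=h(\beta)$ is irreducible. Hence $O$ is empty or contains every root. In the first case $\nu=q\ne0$. In the second case $\nu=-p$, and $p\ne0$, since for $p=0$ the product of all roots is proportional to $z-J_0$. \hfill$\square$

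\section{Stability away from the line spectrum}
\label{App:main}
For $d=1$, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:1D}. Let $d\ge2$, and fix a subsequence along which $v_L\to v$. We prove:

\emph{On each component of $\mathbb{C}\setminus\Gamma$, either $v=0$ a.e.\ or $v>0$ a.e.}

This implies the theorem. Indeed $\Gamma$ has zero area, and under the hypothesis each component contains a gap in which $v=0$.

We use three known results. Liouville's inequality states that a nonzero sum of at most $n$ signed $L$th roots of unity has modulus at least $n^{-L}$. It holds because the sum has at most $L$ conjugates, each of modulus at most $n$, whose product is a nonzero integer.

Evertse's theorem~\cite{Evertse} concerns the equation $a_1\zeta_1+\dots+a_n\zeta_n=1$ with nonzero complex $a_i$. The number of its solutions in roots of unity with no vanishing subsum is bounded in terms of $n$ alone. Arithmetic tools of this kind are familiar from averages of $\ln|f|$ over roots of unity~\cite{DH}.

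The theorem of Ambrosio, Ponce and Rodiac~\cite{APR} concerns $u\in L^1_{\rm loc}$ for which $\nabla^2u$ is a locally finite measure. The absolutely continuous part of this measure vanishes a.e.\ on $\{u=0\}$.

Write
\begin{equation}
g_\bk^\dag(z-h_\bk)^{-1}g_\bk=\frac{A(z,\beta)}{Q(z,\beta)},\quad Q=\det(z-h)=\prod_jQ_j .
\end{equation}
Here the $Q_j$ are monic in $z$ and irreducible in $\mathbb{C}[z,\beta^{\pm1}]$, with repetitions allowed, and $\deg_zA<b$. Let $a$ be the vector of nonzero coefficients of $A$ and of the $Q_j$, omitting the leading coefficients $1$.

\subsection{Removing near coincidences}
Fix a nonprincipal ultrafilter on the chosen sizes. From now on all limits are taken along it, and statements about $L$ are meant on a set belonging to it. Complex sequences $x=(x_L)$, identified when they agree on such a set, form an algebraically closed field. Put
\begin{equation}
\val x=-\lim V^{-1}\ln|x_L| .
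\end{equation}
Let $\mathbb K$ be the subfield generated by all sequences of $L$th roots of unity. By Liouville's inequality and $L/V\to0$, every nonzero element of $\mathbb K$ has $\val=0$.

\begin{lemma}
\label{lem:field}
There are $c>0$ and vectors $a'=(a'_L)$ with $|a'_L-a|\le e^{-cV}$, such that every nonzero element of the algebraic closure $\mathbb F$ of $\mathbb K(a')$ has $\val=0$.
\end{lemma}
\begin{proof}
Every polynomial $P\in\mathbb K[X]$ has $\val P(a)\ge0$. Those with $\val P(a)>0$ form a prime ideal $\mathfrak p$. If $\mathfrak p=0$, take $a'=a$. Otherwise let $t$ be its height. The local ring $\mathbb K[X]_{\mathfrak p}$ is regular, so some $P_1,\dots,P_t\in\mathfrak p$ generate its maximal ideal. In characteristic zero, their Jacobian has a $t\times t$ minor outside $\mathfrak p$.

Vary only the corresponding $t$ coordinates. The inverse Jacobian at $a$ and the second derivatives near $a$ are at most $e^{o(V)}$, while $|P_i(a)|\le e^{-3cV}$ for some $c>0$. Newton's method then gives a common zero $a'_L$ of the $P_i$ within $e^{-cV}$ of $a$.

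If $P\notin\mathfrak p$, then $\val P(a')=\val P(a)=0$. If $P\in\mathfrak p$, then $\tilde PP\in(P_1,\dots,P_t)$ for some $\tilde P\notin\mathfrak p$, so $P(a')=0$. Hence $\val=0$ on the nonzero elements of $\mathbb K(a')$. Cauchy's bound on the roots of a polynomial, applied to $x$ and to $1/x$, extends this to $\mathbb F$.
\end{proof}

Let $A'$, $Q'_j$, $Q'$ and $D'_L$ be obtained by replacing $a$ with $a'_L$. By the \emph{roots of} $\bk$ we mean the zeros of $Q'(\cdot,e^{i\bk})$. The function $D'_L$ is a ratio of coprime monic polynomials, whose zeros lie in a fixed disc. Its poles have order at most $b$. Let $\mu^{\rm p}$ and $\mu^{\rm z}$ be the limits of the counting measures of its poles and zeros, with multiplicity and divided by $V$. Then $\mu^{\rm p}\le\rho^0$, and
\begin{equation}
-V^{-1}\ln|D'_L|\to v'=U[\mu^{\rm p}]-U[\mu^{\rm z}] .
\end{equation}
In a bounded region, remove the discs of radius $1/V$ around all primed and unprimed roots. Their total area is $O(1/V)$, and outside them $|D_L-D'_L|\le CV^{2b}e^{-cV}$. Consequently
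\begin{equation}
\min(v,c)=\min(v',c)\quad\text{a.e.}
\end{equation}
So $v'\ge0$ a.e., and it suffices to prove the dichotomy for $v'$.

\subsection{Clusters of roots}
\begin{lemma}
\label{lem:cluster}
There are constants $K,C$ and a set of $o(V)$ ``bad'' allowed wave vectors with the following property. Every disc of radius $r_L=e^{-KL}$ contains at most $C$ distinct roots of the remaining wave vectors.
\end{lemma}
\begin{proof}
It is enough to treat one factor $Q_j$. Suppose that it involves $n$ monomials $\beta^\ba$, and collect them in a vector $e(\bk)$. Let $z$ be the center of the disc, which we may assume bounded, and write $Q'_j(z,\beta)=u\cdot e(\bk)$. Let $S$ be the set of allowed $\bk$ for which $Q'_j$ has a zero in the disc. On $S$ we have $|u\cdot e(\bk)|\le Cr_L$.

Choose a basis of the span of $e(S)$ from among the vectors $e(\bk)$, $\bk\in S$. It has a nonzero maximal minor, of modulus at least $(n!)^{-L}$ by Liouville's inequality. For $K$ large, Cramer's rule gives a vector $\tilde u$ with
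\begin{equation}
|\tilde u-u|\le e^{-L},\qquad\tilde u\cdot e(\bk)=0\quad(\bk\in S).
\end{equation}

For each $\bk\in S$, split the sum $\sum_\ba\tilde u_\ba\beta^\ba$ into minimal vanishing subsums. There are boundedly many partitions of the terms. For each partition, Evertse's theorem allows boundedly many values of the ratios $\beta^{\ba-\ba'}$ within the blocks. Fixing these ratios defines a coset of a closed subgroup of the Brillouin zone, on which $\tilde u\cdot e$ vanishes identically. Thus $S$ is covered by boundedly many cosets of connected subtori $\mathcal T$, taken from a fixed finite list, and $\tilde u\cdot e=0$ on each coset.

Suppose first that all $n$ monomials are trivial on $\mathcal T$, as happens when $\mathcal T$ is a point. Then $Q'_j$ is the same polynomial in $z$ along the coset, which contributes at most $b$ distinct roots.

Otherwise, pick a nontrivial character of $\mathcal T$ that occurs among the monomials. Let $R\ne0$ be the sum of the terms of $Q_j$ with this character. Since $Q_j$ is monic, $\deg_zR<\deg_zQ_j$. Since $Q_j$ is irreducible, the resultant ${\rm Res}_z(Q_j,R)$ is a nonzero Laurent polynomial in $\beta$. By independence of characters, each character component of $\tilde u\cdot e$ vanishes on the coset. So $R(z,\beta)$ and $Q_j(z,\beta)$ are $O(e^{-L})$ there. The same holds for the resultant, which lies in the ideal they generate.

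Call $\bk$ bad if one of these finitely many resultants has modulus at most $e^{-L/2}$. This definition does not depend on the disc, and cosets of the second kind contain only bad points. The zero set of a nonzero trigonometric polynomial is closed and has measure zero, so there are $o(V)$ bad points.
\end{proof}

Call a pole of $D'_L$ \emph{$M$-regular} if it is a root of at most $M$ wave vectors and no root of a bad wave vector lies within $r_L$ of it. At most $bV/M$ poles violate the first condition. By Lemma~\ref{lem:cluster}, $o(V)$ poles violate the second. The irregular poles thus contribute a mass of at most $b^2/M$ to $\mu^{\rm p}$.

\subsection{Potential at a regular pole}
\begin{lemma}
\label{lem:pole}
Fix $M$. If $M$-regular poles $p_L$ converge to $p\notin\Gamma$, then $U[\mu^{\rm z}](p)\ge U[\mu^{\rm p}](p)$.
\end{lemma}
\begin{proof}
The sequence $(p_L)$ belongs to $\mathbb F$. Let $c_L$ be the leading Laurent coefficient of $D'_L$ at $p_L$. Then $-Vc_L$ is a sum of at most $M$ Laurent coefficients of the functions $A'/Q'$. It is a nonzero element of $\mathbb F$, so $V^{-1}\ln|c_L|\to0$ by Lemma~\ref{lem:field}. Factor $D'_L$ into its zeros $z'$ and poles $p'$, with multiplicity. This gives
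\begin{equation}
\frac1V\sum_{z'}\ln|p_L-z'|=\frac1V\sum_{p'\ne p_L}\ln|p_L-p'|+o(1).
\label{balance}
\end{equation}
By upper semicontinuity of the logarithm, the limit of the left side is at most $U[\mu^{\rm z}](p)$.

Let $n_L(r)$ count the poles $p'\ne p_L$ within distance $r$ of $p_L$, and fix $0<\delta<1$. Write $\ln x=\ln\max(x,\delta)-\ln^+(\delta/x)$. The limit of the right side of Eq.~(\ref{balance}) is then at least
\begin{equation}
U[\mu^{\rm p}](p)-\lim\frac1V\int_0^\delta n_L(r)\frac{dr}r .
\end{equation}
We show that the last term tends to zero with $\delta$.

For $r\le r_L$, regularity and Lemma~\ref{lem:cluster} give $n_L(r)\le C$. The difference between $p_L$ and the nearest other pole is a nonzero element of $\mathbb F$. So $n_L$ vanishes below a radius $e^{-o(V)}$, and this range contributes $o(1)$.

For $r_L\le r\le\delta$, the number $n_L(r)$ is at most $b$ times the number of allowed $\bk$ with
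\begin{equation}
|Q(p_L,e^{i\bk})|\le Cr .
\label{sub}
\end{equation}
After a change of basis in ${\rm GL}_d(\mathbb{Z})$, which preserves the grid of allowed wave vectors, distinct exponents of $Q$ have distinct first components. On each line parallel to the $k_1$ axis, $Q(p_L,\cdot)$ is then a Laurent polynomial of bounded degree. The moduli of its coefficients do not depend on the line. The largest is bounded below, because $p\notin\Gamma$ implies $Q(p,\cdot)\not\equiv0$. Factoring this polynomial shows that (\ref{sub}) confines $k_1$ to boundedly many intervals of length $Cr^\eta$, for a fixed $\eta>0$. Each line therefore contributes at most $C(1+Lr^\eta)$ points.

For large $L$, a line contributes only if it meets the compact set $\{\bk:|Q(p,e^{i\bk})|\le C\delta\}$. Let $\theta(\delta)$ be the normalized measure of the projection of this set along $k_1$. At most $[\theta(\delta)+o(1)]L^{d-1}$ grid lines contribute. Since $p\notin\Gamma$, the zero set of $Q(p,e^{i\bk})$ has dimension at most $d-2$, and so $\theta(\delta)\to0$ as $\delta\to0$. Finally,
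\begin{equation}
\frac1V\int_{r_L}^\delta n_L(r)\frac{dr}r\le\frac{C[\theta(\delta)+o(1)]}L\Big(KL+\frac L\eta\Big),
\end{equation}
with $C$ independent of $\delta$. Letting $\delta\to0$ proves the lemma.
\end{proof}

\subsection{Minimum principle}
Every point in the support of the limiting measure of $M$-regular poles is a limit of such poles. By Lemma~\ref{lem:pole}, the set of $p\notin\Gamma$ with $U[\mu^{\rm z}](p)<U[\mu^{\rm p}](p)$ has $\mu^{\rm p}$-measure at most $b^2/M$. Since $M$ is arbitrary, this measure is zero.

Outside $\Gamma$, the measure $\rho^0$ is absolutely continuous with respect to area. To see this, divide the Brillouin zone, up to a null set, into finitely many connected open pieces on which the bands $\epsilon_n(\bk)$ are real analytic. If $d\epsilon_n$ has rank two somewhere in a piece, it has rank two a.e.\ there, and its contribution to $\rho^0$ is absolutely continuous. If not, the constant rank theorem gives $\epsilon_n(\bk)\in\Gamma$ for almost every $\bk$ in the piece.

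Since $\mu^{\rm p}\le\rho^0$ and $v'\ge0$ a.e., we conclude that, outside $\Gamma$, the measure $\mu^{\rm p}$ has a density that vanishes a.e.\ on $\{v'\ne0\}$. Now consider
\begin{equation}
\nabla^2v'=2\pi(\mu^{\rm p}-\mu^{\rm z})\qquad\text{on }\mathbb{C}\setminus\Gamma .
\end{equation}
Its singular part is nonpositive. Its absolutely continuous part is nonpositive a.e.\ on $\{v'\ne0\}$, and vanishes a.e.\ on $\{v'=0\}$ by the theorem of Ambrosio, Ponce and Rodiac. Hence $v'$ agrees a.e.\ with a nonnegative superharmonic function on $\mathbb{C}\setminus\Gamma$. By the minimum principle, on each component this function is either identically zero or strictly positive. \hfill$\square$

\section{Pointlike emitter in a single-band lattice}
\label{App:single}
We continue $G(z,\boldsymbol0)$ analytically as a period integral, following the method of Duistermaat and van der Kallen~\cite{DvdK}.

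\begin{lemma}
\label{lem:period}
Let $b=1$. If $G(z,\boldsymbol0)$ equals a polynomial $P(z)$ in a gap, then $P=0$.
\end{lemma}
\begin{proof}
We may assume that $h$ is not constant. Put $X=(\mathbb{C}^*)^d$, $X_z=h^{-1}(z)$ and $\omega=\bigwedge_jd\beta_j/(2\pi i\beta_j)$. Then $G(z,\boldsymbol0)=\int_T\omega/(z-h)$, where $T$ is the unit torus. Away from finitely many values, $h:X\to\mathbb{C}$ is a locally trivial fibration with smooth fibers~\cite{Verdier}. Choose $z_0$ in the gap and a ray $\ell$ from $z_0$ to infinity that avoids these values.

The fibration is trivial over a neighborhood of $\ell$. We can therefore slide $T$ past the end of the ray, to a homologous compact cycle $T'$ that misses $h^{-1}(\ell)$. By Leray's exact sequence~\cite{Pham}, $T-T'$ is homologous in $X\setminus X_{z_0}$ to the tube around a $(d-1)$-cycle of $X_{z_0}$. Let $\gamma_z$ be the transport of this cycle to $X_z$. Leray's residue formula gives
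\begin{equation}
P(z)=\int_{T'}\frac\omega{z-h}\pm2\pi i\int_{\gamma_z}\frac\omega{dh}
\end{equation}
near $z_0$, and by analytic continuation along all of $\ell$. The first term is $O(1/|z|)$. Integrating along $\ell$ from a fixed point $z_1$, we obtain
\begin{equation}
\int_{z_1}^zP(z')\,dz'=\pm2\pi i\int_{\mathcal C_z}\omega+O(\ln|z|),
\label{chain}
\end{equation}
where $\mathcal C_z$ is the chain swept out by the cycles $\gamma_{z'}$. The form $\omega$ is closed and vanishes on the fibers. So the integral does not depend on the representative of the cycle or on the trivialization.

By Hardt's theorem~\cite{BCR}, if $z_1$ is far enough out, the fibration over the rest of the ray has a semialgebraic trivialization. Choose $\gamma_{z_1}$ semialgebraic. The chains $\mathcal C_z$ are then compact parts of one fixed semialgebraic chain of dimension $d$. Semialgebraic functions of one variable grow at most polynomially, so $|\ln|\beta_j||\le C\ln|z|$ on $\mathcal C_z$ for large $|z|$.

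Expand $\omega$ into $2^d$ terms, in which the $j$th factor is either $d\ln|\beta_j|$ or $d\arg\beta_j$. Each term is the pullback of a volume form under a semialgebraic map with components $|\beta_j|$ or $\beta_j/|\beta_j|$. On the fixed chain, the fibers of this map have bounded cardinality over almost every point. The image of $\mathcal C_z$ has volume $O(\ln^d|z|)$ for this form. By the area formula, $\int_{\mathcal C_z}\omega=O(\ln^d|z|)$. The left side of Eq.~(\ref{chain}) is a polynomial with at most this growth, so $P=0$.
\end{proof}

We now prove Theorem~\ref{thm:single}. The case $g=0$ is trivial. Otherwise $D=z-\Delta-|g|^2G(z,\boldsymbol0)$ cannot vanish identically in a gap, by Lemma~\ref{lem:period}. Proposition~\ref{prop} then gives finitely many bound states.

The function $\Sigma_L/|g|^2$ is the Cauchy transform of $\rho_L^0$. So $D_L$ converges in $L^1_{\rm loc}(\mathbb{C})$ to
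\begin{equation}
D(z)=z-\Delta-|g|^2\int\frac{d\rho^0(\epsilon)}{z-\epsilon}.
\end{equation}
By Sard's theorem, almost every point of the bare spectrum is a regular value of $\bk\mapsto h_\bk\in\mathbb{R}^2$. Near such a point $\rho^0$ has a smooth positive density. There $D$ is smooth and $\partial_{\bar z}D=-\pi|g|^2\rho^0\ne0$, so its zeros have zero area. Thus $D\ne0$ a.e.\ in $\mathbb{C}$. It follows that $v_L\to0$ in measure on bounded sets, and the DOS is stable. \hfill$\square$

\end{document}
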